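\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\ddc}{\mathrm{dd}^{\mathrm{c}}}
\newcommand{\I}{\mathcal I}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\DeclareMathOperator{\usc}{usc}

\title{The volume of pseudoeffective line bundles via peak sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(L,he^{-u})$ be a line bundle with a positively curved singular metric on a compact K\"ahler manifold $X$, and let $T$ be a vector bundle. Darvas and Xia proved that the leading term of $h^0(X,T\otimes L^k\otimes\I(ku))$ is given by the non-pluripolar mass of the envelope $P[u]_\I$. We give a short proof, based on pointwise estimates for Bergman functions. The main observation is that peak sections can be built at the density points of the contact set $\{P[u]_\I=0\}$, however singular $u$ is. No reduction to analytic singularities is needed. The argument also shows that the partial Bergman measures of a K\"ahler volume form converge in total variation.
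\end{abstract}

\section{Introduction}

One way to count the sections of a high power of a line bundle is to estimate their density at each point and then integrate. The mean value inequality bounds this density from above \cite{Brm04}, and the peak sections of Tian bound it from below \cite{Ti90}. Berman carried this out for big line bundles \cite{Brm09}. Ross and Witt Nystr\"om extended the method to sections that lie in the multiplier ideals of a potential $u$ with $e^u$ H\"older continuous \cite{RWN17}. In this note we make the method work with no assumption on $u$, and obtain a direct proof of the volume formula of Darvas and Xia.

\paragraph{The volume formula.}
Throughout, $(X,\omega)$ is a compact connected K\"ahler manifold of dimension $n\geq1$, $(L,h)$ is a holomorphic line bundle with a smooth metric, and $\theta:=c_1(L,h)$. We write $\ddc=\frac{\mathrm i}{2\pi}\partial\bar\partial$. The set $\PSH(X,\theta)$ consists of the quasi-plurisubharmonic (quasi-psh) functions $v$ with $\theta_v:=\theta+\ddc v\geq0$, and $\theta_v^n$ is the non-pluripolar product of \cite{BEGZ10}. The multiplier ideal $\I(v)$ is the sheaf of holomorphic germs $f$ with $|f|^2e^{-v}$ locally integrable. The $\I$-model envelope of $u\in\PSH(X,\theta)$ is \cite{KS20,DX22}
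\begin{equation}\label{eq:P}
P[u]_\I:=\sup\{w\in\PSH(X,\theta):\ w\leq0,\ \I(tw)\subseteq\I(tu)\text{ for all }t>0\}.
\end{equation}
We call the functions $w$ in this set \emph{candidates}.

\begin{theorem}[{\cite[Theorem 1.1]{DX24}}]\label{thm:main}
For every $u\in\PSH(X,\theta)$ and every holomorphic vector bundle $T$ of rank $r$ on $X$,
\[
\lim_{k\to\infty}\frac1{k^n}h^0(X,T\otimes L^k\otimes\I(ku))=\frac r{n!}\int_X\theta^n_{P[u]_\I}.
\]
\end{theorem}

The case of ample $L$ and $r=1$ was proved in \cite{DX22} by non-Archimedean methods. The general proof in \cite{DX24} starts from potentials with analytic singularities, which are handled by resolution of singularities and Bonavero's singular Morse inequalities \cite{Bon98}. It reaches K\"ahler currents through quasi-equisingular approximation \cite{DPS01}, and general potentials through a second approximation. These limits are controlled by the monotonicity of non-pluripolar masses \cite{WN19} and the metric geometry of singularity types \cite{DDL21}. The recent account in \cite[Theorem 7.4.1]{Xia26}, for $r=1$, also goes through analytic singularities, using asymptotic Riemann--Roch on a resolution. Related formulas for graded linear series rest on Fujita approximation \cite{His13,Fin26}.

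We work with the given potential directly, and none of these reduction steps occurs. Put
\[
P:=P[u]_\I,\qquad D:=\{P=0\}.
\]
Fix a smooth metric on $T$. Let $B_k:=\sum_i|s_i|^2$, where $\{s_i\}$ is a basis of $H^0(X,T\otimes L^k\otimes\I(ku))$ that is orthonormal for the \emph{smooth} norm $\|s\|^2=\int_X|s|^2\omega^n$. The dimension we want is $\int_XB_k\,\omega^n$. We show that both sides of the formula equal $\frac r{n!}\int_D\theta^n$.

For the upper bound, $B_ke^{-ku}$ is integrable, and by strong openness this forces $\varlimsup_k\frac1k\log B_k\leq P$. So $B_k\to0$ outside $D$. On $D$, the mean value inequality gives the sharp constant.

For the lower bound, there are two obstacles to building peak sections. First, the poles of $u$ may be dense in $X$. We show that at a Lebesgue density point of $D$ the weight $e^{-kP}$ nevertheless tends to $1$ in mean on balls of radius $R/\sqrt k$ (Lemma~\ref{lem:density}). Second, $\theta_P$ need not be strictly positive. We therefore twist by $A^{\lceil\varepsilon k\rceil}$ with $A$ very ample, which adds only $O(\varepsilon k^n)$ sections (Lemma~\ref{lem:twist}).

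Besides textbook material, we use the five results stated in Section~\ref{subsec:quoted}. Each of them also enters the proof in \cite{DX24}, directly or through the results quoted there. The outline of our argument is that of \cite{Brm09,RWN17}. Decay outside the contact set is also used in \cite[Section 6.2]{DX24} for analytic singularities, where Theorem~\ref{thm:main} is an input. Our contribution is Lemma~\ref{lem:density}, and the observation that together with Lemmas~\ref{lem:limsup} and~\ref{lem:twist} it removes all regularity and strict positivity assumptions from that outline.

\paragraph{Strong convergence of partial Bergman measures.}
Since our estimates are pointwise, they give the following at no extra cost.

\begin{corollary}\label{cor:TV}
The measures $\frac{n!}{rk^n}B_k\,\omega^n$ converge to $\theta^n_{P[u]_\I}$ in total variation.
\end{corollary}

For $r=1$, weak convergence is \cite[Corollary 1.3]{DX24}. That paper also applies Theorem~\ref{thm:main} to general Bernstein--Markov measures. We do not revisit this application.

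\paragraph{Organization.}
Section~\ref{sec:pre} lists the results we quote and fixes local notation. Section~\ref{sec:env} studies $P$ and its contact set. Section~\ref{sec:proof} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:TV}.

\section{Preliminaries}\label{sec:pre}

Adding a constant to $u$ changes neither $P$ nor the ideals $\I(ku)$, so we assume $u\leq0$. Then $u$ is a candidate and $u\leq P$. The letter $C$ denotes constants that may change from line to line.

\subsection{Results from the literature}\label{subsec:quoted}

The first three results belong to $L^2$ theory.

\begin{theorem}[Ohsawa--Takegoshi \cite{OT87}]\label{thm:OT}
Let $\psi$ be psh on the unit ball $\mathbb B\subset\mathbb C^n$, and let $y\in\mathbb B$ with $\psi(y)>-\infty$. There is $f\in\mathcal O(\mathbb B)$ with $|f(y)|^2=e^{\psi(y)}$ and $\int_{\mathbb B}|f|^2e^{-\psi}\leq C_n$, where $C_n$ depends only on $n$.
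\end{theorem}

\begin{theorem}[{Strong openness, Guan--Zhou \cite{GZ15}; in this form \cite[Theorem 1.1]{Lem17}}]\label{thm:open}
Let $v_j\in\PSH(X,C\omega)$ be an increasing sequence, uniformly bounded above, that converges to $v$ almost everywhere. Then $\I(v)_x=\bigcup_j\I(v_j)_x$ for all $x\in X$.
\end{theorem}

\begin{theorem}[{H\"ormander--Demailly \cite[Th\'eor\`eme 5.1]{Dem82}}]\label{thm:L2}
Suppose that $X$ is projective. There is $C_0>0$, depending only on $(X,\omega)$ and the Hermitian bundle $T$, with the following property. Let $(F,h_F)$ be a line bundle with a smooth metric, and let $v$ be quasi-psh with $c_1(F,h_F)+\ddc v\geq a\omega$, where $a\geq C_0$. If $\sigma$ is a smooth section of $T\otimes F$ and $|\bar\partial\sigma|^2e^{-v}$ is integrable, then there is a section $g$ with $\bar\partial g=\bar\partial\sigma$ and
\[
\int_X|g|^2e^{-v}\omega^n\leq\frac{C_0}a\int_X|\bar\partial\sigma|^2e^{-v}\omega^n.
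\]
\end{theorem}

This is the usual estimate for $(n,1)$-forms with values in $K_X^{-1}\otimes T\otimes F$. The condition $a\geq C_0$ absorbs the curvature of $K_X^{-1}\otimes T$.

The other two results concern non-pluripolar products.

\begin{theorem}[{\cite{Bou02}, \cite[Proposition 1.22]{BEGZ10}}]\label{thm:big}
If $\int_X\theta_v^n>0$ for some $v\in\PSH(X,\theta)$, then $L$ is big. Hence $X$ is projective, by Moishezon's theorem.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.8]{DDL18}}]\label{thm:DDL}
Suppose that $L$ is big, and let $v\in\PSH(X,\theta)$, $v\leq0$. Assume that every $w\in\PSH(X,\theta)$ with $w\leq0$ and $w\leq v+O(1)$ satisfies $w\leq v$. Then $\theta_v^n\leq\mathbf 1_{\{v=0\}}\theta^n$.
\end{theorem}

\subsection{Bergman functions and rescaling}\label{subsec:scale}

Let $E$ be a Hermitian bundle of rank $r$ and $H\subseteq H^0(X,E)$ a subspace with orthonormal basis $\{s_i\}$. Its Bergman function is $B_H:=\sum_i|s_i|^2$. For any orthonormal basis $\tau_1,\dots,\tau_r$ of $E_x$ we have
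\begin{equation}\label{eq:extremal}
\dim H=\int_XB_H\,\omega^n,\qquad
B_H(x)=\sum_{a=1}^r\ \sup_{s\in H,\ \|s\|\leq1}|\langle s(x),\tau_a\rangle|^2.
\end{equation}

Let $A$ be another Hermitian line bundle. If $E=T\otimes L^k\otimes A^j$ with $k\geq 1$ and $0\leq j\leq k$, the mean value inequality on balls of radius comparable to $k^{-1/2}$ gives the standard bounds
\begin{equation}\label{eq:crude}
B_H\leq Ck^n,\qquad \dim H\leq Ck^n,
\end{equation}
with $C$ independent of $j$, $k$ and $H$. The same holds on any compact complex manifold, with $n$ replaced by its dimension.

Given $x\in X$, choose coordinates $z$ centered at $x$ and a holomorphic frame $\mathbf e$ of $L$ such that $\omega=\ddc|z|^2$ at $x$ and
\[
\varphi:=-\log|\mathbf e|^2=q(z)+O(|z|^3),\qquad q(z)=\sum_j\lambda_j|z_j|^2.
\]
Thus $\theta^n=\lambda_1\cdots\lambda_n\,\omega^n$ at $x$. In the variable $\zeta=\sqrt k\,z$ we have, locally uniformly on $\mathbb C^n$ as $k\to\infty$,
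\begin{equation}\label{eq:scale}
|\mathbf e^k|^2\to e^{-q(\zeta)},\qquad k^n\omega^n\to\mathrm d\mu:=(\ddc|\zeta|^2)^n.
\end{equation}
The measure $\mu$ is $n!/\pi^n$ times Lebesgue measure. So if all $\lambda_j\geq0$, then
\begin{equation}\label{eq:gauss}
\Big(\int_{\mathbb C^n}e^{-q}\dmu\Big)^{-1}=\frac{\lambda_1\cdots\lambda_n}{n!},
\end{equation}
with the convention $\infty^{-1}=0$.

\section{The $\I$-model envelope and its contact set}\label{sec:env}

\subsection{Candidates and integrability}

We first relate the condition in \eqref{eq:P} to the integrability of $e^{k(w-u)}$. The next two lemmas adapt standard arguments from \cite{Dem92,DPS01}.

\begin{lemma}\label{lem:int}
If $w$ is a candidate, then $e^{k(w-u)}\in L^1(X)$ for all $k\geq1$.
\end{lemma}

\begin{proof}
By Nadel's coherence theorem, each point is the center of a coordinate ball $\mathbb B$ on which $\I(kw)$ is generated by finitely many functions $f_1,\dots,f_N$. Apply Theorem~\ref{thm:OT} to the sum of $kw$ and a bounded local potential of $k\theta$. For each $y\in\mathbb B$ with $w(y)>-\infty$ we get $F_y\in H^0(\mathbb B,\I(kw))$ with
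\[
|F_y(y)|^2=e^{kw(y)},\qquad \int_{\mathbb B}|F_y|^2\leq\int_{\mathbb B}|F_y|^2e^{-kw}\leq C.
\]
By Cartan's Theorem B, the map $(g_i)\mapsto\sum g_if_i$ from $\mathcal O(\mathbb B)^N$ to $H^0(\mathbb B,\I(kw))$ is a surjection of Fr\'echet spaces, hence open. The family $\{F_y\}$ is bounded, so $F_y=\sum g_{i,y}f_i$ with $|g_{i,y}|\leq C$ on $\frac12\mathbb B$, uniformly in $y$. Evaluating at $y$ gives $e^{kw}\leq C\sum|f_i|^2$ on $\frac12\mathbb B$. The lemma follows because $f_i\in\I(kw)\subseteq\I(ku)$.
\end{proof}

Below, $\usc$ denotes upper semicontinuous regularization.

\begin{lemma}\label{lem:limsup}
Let $w_k\in\PSH(X,\theta+\frac Ck\omega)$, $k\geq1$, satisfy
\[
w_k\geq u,\qquad\varlimsup_{k\to\infty}\sup_Xw_k\leq0,\qquad e^{k(w_k-u)}\in L^1(X).
\]
Then $w:=\lim_{j\to\infty}\usc\big(\sup_{k\geq j}w_k\big)$ is a candidate. In particular, $\varlimsup_kw_k\leq P$ on $X$.
\end{lemma}

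\begin{proof}
The functions $W_j:=\usc(\sup_{k\geq j}w_k)\in\PSH(X,\theta+\frac Cj\omega)$ decrease and are at least $u$. So $w\in\PSH(X,\theta)$, and clearly $w\leq0$.

Let $t>0$ and $f\in\I(tw)_x$. Since $(t+\frac1i)w\nearrow tw$, Theorem~\ref{thm:open} gives $t'>t$ with $f\in\I(t'w)_x$. Choose $j$ with $\frac1{t'}+\frac1j\leq\frac1t$. We have $f\in\I(t'W_j)_x$, and $\max(w_j,\dots,w_m)\nearrow W_j$ almost everywhere as $m\to\infty$. By Theorem~\ref{thm:open} again, $f\in\I(t'v)_x$ for some $v=\max(w_j,\dots,w_m)$.

Consider the finite measure $|f|^2\omega^n$ on a small neighborhood of $x$. For this measure, $e^{-v}\in L^{t'}$ and $e^{v-u}\leq\sum_{k=j}^me^{w_k-u}\in L^j$. By H\"older's inequality, their product $e^{-u}$ lies in $L^t$. Thus $f\in\I(tu)_x$.
\end{proof}

This recovers a known property of the envelope \cite[Proposition 2.18]{DX22}.

\begin{corollary}\label{cor:cand}
The function $P$ is a candidate. Hence $\I(tP)=\I(tu)$ for all $t>0$, the set $D$ is compact, and $\theta\geq0$ at each point of $D$.
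\end{corollary}

\begin{proof}
By Choquet's lemma there are candidates $v_k$ with $\usc(\sup_kv_k)=\usc P$. We may arrange that each term of this sequence occurs infinitely often. By Lemma~\ref{lem:int}, we can apply Lemma~\ref{lem:limsup} to $w_k:=\max(u,v_k)$. It shows that $\usc P$ is a candidate, so $\usc P=P$. Since $u\leq P$, the ideals agree, and $D=\{P\geq0\}$ is closed.

Let $x\in D$ and use the notation of Section~\ref{subsec:scale}. The psh function $\varphi+P$ vanishes at $x$ and is at most $\varphi$. So $\varphi$ has nonnegative mean on small circles about $x$ in each coordinate axis, which gives $\lambda_j\geq0$.
\end{proof}

\subsection{Density points of the contact set}

By Lebesgue's theorem, almost every point of $D$ is a point of density one. The next lemma is the key step. The uniform integrability in its proof is a form of Skoda's theorem \cite{Sko72}, which we deduce from Theorem~\ref{thm:OT} in the usual way.

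\begin{lemma}\label{lem:density}
Let $x$ be a density point of $D$. In holomorphic coordinates centered at $x$, put $P_k(\zeta):=kP(\zeta/\sqrt k)\leq0$. Then for every $R>0$,
\[
\lim_{k\to\infty}\int_{|\zeta|<R}\big(e^{-P_k}-1\big)\dmu=0.
\]
\end{lemma}

\begin{proof}
Choose $M>0$ such that $P+M|z|^2$ is psh near $x$. Then $P_k+M|\zeta|^2$ is psh on any given ball once $k$ is large. Put $\rho:=(2M)^{-1/2}$.

Suppose that $|a|<R+1$ and $P_k(a)=0$. The function $\psi(\xi):=2P_k(a+\rho\xi)+|\xi|^2$ is psh on $\mathbb B$, with $\psi(0)=0$ and $\psi\leq1$. Theorem~\ref{thm:OT} gives $f$ with $|f(0)|=1$ and $\int_{\mathbb B}|f|^2e^{-\psi}\leq C_n$. In particular $\int_{\mathbb B}|f|^2\leq eC_n$. By Cauchy's estimates, $|f|\geq\frac12$ on a ball about $0$ whose radius depends only on $n$. Hence there are $\delta\in(0,1)$ and $C$, independent of $a$ and $k$, such that
\begin{equation}\label{eq:skoda}
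\int_{|\zeta-a|<\delta}e^{-2P_k}\dmu\leq C.
\end{equation}

Let $N_k:=\{|\zeta|<R+1:\ P_k(\zeta)\neq0\}$. Since $x$ is a density point, $\mu(N_k)\to0$. Cover $\{|\zeta|\leq R\}$ by finitely many balls of radius $\delta/2$ centered in it. For large $k$, each of these balls contains a zero $a$ of $P_k$, and is then contained in $\{|\zeta-a|<\delta\}$. By \eqref{eq:skoda}, $\int_{|\zeta|<R}e^{-2P_k}\dmu$ is bounded for large $k$. The Cauchy--Schwarz inequality now gives
\[
0\leq\int_{|\zeta|<R}\big(e^{-P_k}-1\big)\dmu\leq\int_{N_k\cap\{|\zeta|<R\}}e^{-P_k}\dmu\leq C\mu(N_k)^{1/2}\to0.\qedhere
\]
\end{proof}

The following identity is a case of a theorem of Di Nezza and Trapani \cite{DNT21}. We include a proof because Lemma~\ref{lem:density} makes it short.

\begin{proposition}\label{prop:contact}
We have $\theta_P^n=\mathbf 1_D\,\theta^n$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:cand}, any $w\in\PSH(X,\theta)$ with $w\leq0$ and $w\leq P+O(1)$ is a candidate, so $w\leq P$. If $\theta_P^n\neq0$, then $\theta_P^n\leq\mathbf 1_D\theta^n$ by Theorems~\ref{thm:big} and~\ref{thm:DDL}. If $\theta_P^n=0$, this inequality holds because $\theta\geq0$ on $D$.

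For the converse, work on a coordinate ball $U$ where $\theta=\ddc\phi$ with $\phi$ smooth, bounded and positive. The function $\psi:=\max(\phi+P,0)$ is bounded and psh, and $|\psi-\phi|\leq|P|$. By the definition of the non-pluripolar product, $\theta_P^n=(\ddc\psi)^n$ on $\{\phi+P>0\}\supseteq D\cap U$.

Let $\psi_k$ and $\phi_k$ be the convolutions of $\psi$ and $\phi$ with a standard mollifier of radius $k^{-1/2}$. At a density point $x\in U$ of $D$, differentiating the mollifier gives
\[
|\ddc(\psi_k-\phi_k)(x)|\leq Ck^{n+1}\int_{|z-x|<k^{-1/2}}|P|\dmu(z)=C\int_{|\zeta|<1}|P_k|\dmu.
\]
This tends to $0$ by Lemma~\ref{lem:density}, since $|P_k|\leq e^{-P_k}-1$. Thus $\ddc\psi_k\to\theta$ almost everywhere on $D\cap U$. Also $\psi_k\searrow\psi$, so $(\ddc\psi_k)^n\to(\ddc\psi)^n$ weakly \cite{BT82}. For compact $K\subseteq D\cap U$, Fatou's lemma yields
\[
\int_K\theta^n\leq\varliminf_{k\to\infty}\int_K(\ddc\psi_k)^n\leq\int_K(\ddc\psi)^n=\int_K\theta_P^n.\qedhere
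\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
At every point of $X$,
\[
\varlimsup_{k\to\infty}\frac{B_k}{k^n}\leq\frac r{n!}\,\mathbf 1_D\,\frac{\theta^n}{\omega^n}.
\]
\end{proposition}

\begin{proof}
The function $B_k$ is the squared norm of the holomorphic section $(s_1,\dots,s_N)$ of $T^{\oplus N}\otimes L^k$. So either $B_k\equiv0$, or $\log B_k$ is quasi-psh with $\ddc\log B_k\geq-k\theta-C\omega$, where $C$ depends only on the curvature of $T$. In both cases
\[
w_k:=\max\big(u,\tfrac1k\log B_k\big)\in\PSH\big(X,\theta+\tfrac Ck\omega\big).
\]
By \eqref{eq:crude}, $\varlimsup_k\sup_Xw_k\leq0$. Moreover $e^{k(w_k-u)}\leq1+\sum_i|s_i|^2e^{-ku}$ is integrable. Lemma~\ref{lem:limsup} gives $\varlimsup_k\frac1k\log B_k\leq P$. Hence $B_k(x)\to0$ if $x\notin D$.

Now let $x\in D$, so that all $\lambda_j\geq0$. We argue as in \cite{Brm04}. Choose a holomorphic frame of $T$ that is orthonormal at $x$. A holomorphic section of $T\otimes L^k$ is then locally $s=f\,\mathbf e^k$, with $f$ holomorphic and $\mathbb C^r$-valued. The function $|f|^2$ is psh, and $q$ is invariant under rotation of each coordinate. By the mean value inequality and \eqref{eq:scale}, for fixed $R$,
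\[
|s(x)|^2\int_{|\zeta|<R}e^{-q}\dmu\leq\int_{|\zeta|<R}|f|^2e^{-q}\dmu\leq(1+o(1))\,k^n\|s\|^2,
\]
where $o(1)$ does not depend on $s$. By \eqref{eq:extremal}, $\varlimsup_kk^{-n}B_k(x)\leq r\big(\int_{|\zeta|<R}e^{-q}\dmu\big)^{-1}$. Let $R\to\infty$ and use \eqref{eq:gauss}.
\end{proof}

\subsection{The lower bound}

In this subsection $X$ is projective and $A$ is a very ample line bundle. Put
\[
H_{k,m}:=H^0(X,T\otimes L^k\otimes A^m\otimes\I(ku)).
\]
The next lemma is the familiar hyperplane section argument for volumes, cf.\ \cite[Section 2.2.C]{Laz04}.

\begin{lemma}\label{lem:twist}
There is $C_1$ such that $\dim H_{k,m}\leq\dim H_{k,0}+C_1mk^{n-1}$ whenever $1\leq m\leq k$.
\end{lemma}

\begin{proof}
Each coherent sheaf $\mathcal O_X/\I(ku)$ has finitely many associated subvarieties. By the theorems of Bertini and Baire, there is $\eta\in H^0(X,A)$ whose zero divisor $Y$ is smooth and contains none of these subvarieties, for any $k$. Then $\eta$ is not a zero divisor on $\mathcal O_X/\I(ku)$. So if $s\in H_{k,j}$ vanishes on $Y$, then $s/\eta\in H_{k,j-1}$. Applying \eqref{eq:crude} on $Y$, we get for $1\leq j\leq k$
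\[
\dim H_{k,j}-\dim H_{k,j-1}\leq h^0\big(Y,(T\otimes L^k\otimes A^j)|_Y\big)\leq C_1k^{n-1}.
\]
Sum over $j=1,\dots,m$.
\end{proof}

\begin{proposition}\label{prop:lower}
If $X$ is projective, then
\[
\varliminf_{k\to\infty}\frac1{k^n}h^0(X,T\otimes L^k\otimes\I(ku))\geq\frac r{n!}\int_D\theta^n.
\]
\end{proposition}

\begin{proof}
Neither side depends on $\omega$, so we may assume that $\omega$ is the Chern form of a smooth metric on $A$. Fix $\varepsilon\in(0,1)$, put $m:=\lceil\varepsilon k\rceil$, and let $B_k^\varepsilon$ be the Bergman function of $H_{k,m}$. We claim that at every density point $x$ of $D$,
\begin{equation}\label{eq:peak}
\varliminf_{k\to\infty}\frac{B^\varepsilon_k(x)}{k^n}\geq\frac r{n!}\,\frac{\theta^n}{\omega^n}(x).
\end{equation}

We use the notation of Section~\ref{subsec:scale} at $x$. Choose a holomorphic frame $\mathbf a$ of $A$ with $-\log|\mathbf a|^2=|z|^2+O(|z|^3)$. Then $|\mathbf e^k\otimes\mathbf a^m|^2\to e^{-q(\zeta)-\varepsilon|\zeta|^2}$ locally uniformly. Since all $\lambda_j\geq0$,
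\[
G:=\int_{\mathbb C^n}e^{-q-\varepsilon|\zeta|^2}\dmu=\frac{n!}{\prod_j(\lambda_j+\varepsilon)}<\infty.
\]
Fix a smooth function $\chi:\mathbb C^n\to[0,1]$, compactly supported in $\mathbb B$ and equal to $1$ on $\frac12\mathbb B$. Let $\tau$ be a local holomorphic section of $T$ with $|\tau(x)|=1$. For $R\geq2$ and large $k$, define a smooth global section by
\[
\sigma_k:=\chi(\zeta/R)\,\tau\otimes\mathbf e^k\otimes\mathbf a^m.
\]
In the estimates below, $C$ is independent of $R$ and $k$, and $k$ is large depending on $R$.

We have $|\bar\partial(\chi(\sqrt kz/R))|_\omega^2\leq Ck/R^2$. By Lemma~\ref{lem:density}, the weight $e^{-kP}=e^{-P_k}$ tends to $1$ in $L^1(\{|\zeta|<R\},\mu)$. Together with \eqref{eq:scale}, this gives
\begin{equation}\label{eq:sigma}
k^n\int_X|\sigma_k|^2e^{-kP}\omega^n\leq G+o(1),\qquad
k^n\int_X|\bar\partial\sigma_k|^2e^{-kP}\omega^n\leq\frac{Ck}{R^2}.
\end{equation}
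Apply Theorem~\ref{thm:L2} with $F=L^k\otimes A^m$ and $v=kP$. The curvature is $k\theta_P+m\omega\geq\varepsilon k\omega$, so there is $g_k$ with $\bar\partial g_k=\bar\partial\sigma_k$ and
\begin{equation}\label{eq:g}
k^n\int_X|g_k|^2e^{-kP}\omega^n\leq\frac C{R^2}.
\end{equation}
The section $S_k:=\sigma_k-g_k$ is holomorphic, and $|S_k|^2e^{-kP}$ is integrable. Since $\I(kP)=\I(ku)$, it belongs to $H_{k,m}$.

As $P\leq0$, the bounds \eqref{eq:sigma} and \eqref{eq:g} also hold without the weight $e^{-kP}$. Moreover $g_k$ is holomorphic on $\{|\zeta|<1\}$, so $|g_k(x)|^2\leq Ck^n\|g_k\|^2\leq C/R^2$ by the mean value inequality. Therefore
\[
|\langle S_k(x),\sigma_k(x)\rangle|\geq1-\frac CR,\qquad k^{n/2}\|S_k\|\leq\sqrt G+\frac CR+o(1).
\]
When $\tau$ runs through a frame of $T$ that is orthonormal at $x$, the vectors $\sigma_k(x)$ form an orthonormal basis of the fiber. So for large $R$, \eqref{eq:extremal} gives
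\[
\varliminf_{k\to\infty}\frac{B_k^\varepsilon(x)}{k^n}\geq r\Big(\frac{1-C/R}{\sqrt G+C/R}\Big)^2.
\]
As $R\to\infty$, the right side tends to $r/G\geq r\lambda_1\cdots\lambda_n/n!$. This proves \eqref{eq:peak}.

By Lemma~\ref{lem:twist}, Fatou's lemma and \eqref{eq:peak},
\[
\varliminf_{k\to\infty}\frac{\dim H_{k,0}}{k^n}+C_1\varepsilon\geq\varliminf_{k\to\infty}\int_X\frac{B_k^\varepsilon}{k^n}\,\omega^n\geq\frac r{n!}\int_D\theta^n.
\]
The constant $C_1$ does not depend on $\varepsilon$, so we can let $\varepsilon\to0$.
\end{proof}

\subsection{Conclusion}

Put $b_k:=\frac{n!}{rk^n}B_k$ and $b:=\mathbf 1_D\,\theta^n/\omega^n$. By Proposition~\ref{prop:contact}, $b\,\omega^n=\theta_P^n$. By \eqref{eq:crude}, Proposition~\ref{prop:upper} and dominated convergence,
\begin{equation}\label{eq:plus}
\int_X\max(b_k-b,0)\,\omega^n\to0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
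By \eqref{eq:extremal}, we must show that $\int_Xb_k\,\omega^n\to\int_X\theta_P^n$. By \eqref{eq:plus}, the upper limit is at most $\int_X\theta_P^n$. If this mass is zero, we are done. Otherwise $X$ is projective by Theorem~\ref{thm:big}, and Proposition~\ref{prop:lower} shows that the lower limit is at least $\int_D\theta^n=\int_X\theta_P^n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:TV}]
Integrate the identity $|b_k-b|=2\max(b_k-b,0)-(b_k-b)$, and use \eqref{eq:plus} and Theorem~\ref{thm:main}.
\end{proof}

\end{document}
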